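\documentclass[10pt,prd,amsmath,amssymb,aps,twocolumn]{revtex4}

\begin{document}
\title{The Efficiency of Vortex Production in the Non-linear Ginzburg-Landau Quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimates of the topological charge left by a quench treat the order parameter as Gaussian, and stop its evolution by hand when the back-reaction sets in. In this letter we remove both assumptions for a finite film obeying the time-dependent Ginzburg-Landau equation, in the limit of weak thermal noise. We prove that the vortices of the full non-linear field form at the zeroes of an explicit Gaussian field. They then stay there, without annihilating or splitting, for any fixed multiple of the formation time. This fixes the limiting distribution of trapped charge, and the efficiency of its production, with no free parameters.
\end{abstract}
\maketitle

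The Zurek-Kibble (ZK) argument \cite{ZK} relates the defects left by a continuous transition to the quench time $t_Q$. In mean field its time and length scales are $t_Z=\sqrt{t_0t_Q}$ and $\xi_Z=\xi_0(t_Q/t_0)^{1/4}$, where $t_0$ and $\xi_0$ are microscopic. For a planar $U(1)$ system it gives the vortex separation $\xi_{def}$, and the r.m.s.\ net charge $\Delta N$ inside a loop of length $C$, as
\begin{equation}
\xi_{def}=\xi_Z/f,\qquad \Delta N=\tilde f\sqrt{C/\xi_Z}.
\label{ZK}
\end{equation}
Causality does not determine the efficiencies $f$ and $\tilde f$. Net charge has been measured in superconducting films \cite{maniv} and in liquid crystals \cite{digal}.

Rivers and Swarup \cite{RS} obtained $\tilde f\approx b^{-1/4}/6$, and $\Delta N\approx0.77N^{1/4}$ for a square containing $N$ defects on average. They assumed that the field is Gaussian until a time $bt_Z$, with $b$ estimated as 2 to 3, that the back-reaction is then instantaneous, and that the zeroes present at that moment are the vortices observed.

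Linearised dynamics also gives the logarithmic dependence of the formation time on the noise \cite{lythe,chesler}. Support for the Gaussian picture comes from simulations \cite{calzetta,suzuki} and from the limit of many field components \cite{uhlmann}. The closest rigorous results concern equations with neither a ramp nor dynamical noise. Hairer, L\^e and Rosati \cite{HLR} showed that a {\it real} field with small random initial data forms walls on the nodal set of a Gaussian field. Kowalczyk and Lamy \cite{KL} showed that the zeroes of given complex initial data survive until saturation, leaving open whether one zero can then split into three or more vortices. We know of no derivation of the vortex statistics from the non-linear stochastic quench itself.

Our first goal is to supply one, through saturation and well beyond it. Our second is to extract the efficiencies and compare them with the two experiments.

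We take a square film, with periodic or free (Neumann) edges, in which
$t_0\partial_t\phi=\xi_0^2\nabla^2\phi+(t/t_Q-|\phi|^2)\phi+{\rm noise}$.
As in \cite{RS}, the electromagnetic field is omitted. In units of $t_Z$ and $\xi_Z$, with $\phi=(t_0/t_Q)^{1/4}u$,
\begin{align}
\partial_tu&=\nabla^2u+tu-|u|^2u+\partial_tB,\label{tdgl}\\
B&=\sqrt{2\Theta}\sum_ke^{-k^2l^2/2}\varphi_k({\bf x})w_k(t).\nonumber
\end{align}
The $\varphi_k$ are real orthonormal eigenfunctions of $-\nabla^2$, with eigenvalues $k^2$. The $w_k$ are independent complex Brownian motions, with $\langle|dw_k|^2\rangle=dt$, and $l\le1$ is a cutoff. If the gradient free energy density is $F_0\xi_0^2|\nabla\phi|^2$, the fluctuation-dissipation relation gives $\Theta=(k_BT_c/F_0\xi_0^2)\sqrt{t_Q/t_0}$.

For small $\Theta$, define $b$ (the larger root) and $\bar\xi$ by
\begin{equation}
\Theta e^{b^2}=4\sqrt\pi\,b^2,\qquad\bar\xi=2\sqrt b.
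\label{b}
\end{equation}
Fix $L>0$, $S>1$ and $\epsilon>0$. Let the film have side $L\bar\xi$, and suppose that $\ln(1/l)=o(b^2)$. The quench starts at $t=-2b$, with $B=0$ and any smooth $u$ with $|u|\le1$. The noise acts throughout. Introduce the Gaussian field
\begin{equation}
\Psi\propto\sum_k\gamma_ke^{-k^2\bar\xi^2/4}\varphi_k({\bf x}),
\label{Psi}
\end{equation}
with independent standard complex Gaussians $\gamma_k$. Surround each of its zeroes by a disc of radius $\epsilon\bar\xi$, shrunk if necessary, depending only on $\Psi$, so that the discs are disjoint and avoid the edges.

Our first result is this. {\it The $\gamma_k$ can be constructed from the noise so that, with probability tending to one as $\Theta\to0$:}

(i) {\it For all $b\le t\le Sb$, $u$ has no zeroes outside the discs, and its winding number round each disc is that of $\Psi$, namely $\pm1$.}

(ii) {\it For all $b+5b^{-1}\ln b\le t\le Sb$ the field is saturated outside the discs, $\big||u|^2/t-1\big|<\epsilon$.}

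(iii) {\it Each disc contains exactly one zero of $u$, except for at most a fraction $\epsilon$ of the times in $[b,Sb]$.}

The proof has five steps. We treat complex numbers as plane vectors, and write $\|\cdot\|_m$ for the spatial $L^m$ norm. Even reflection turns free edges into periodic ones, so we work on a torus. We shall often use
\begin{equation}
(|v|^2v-|w|^2w)\cdot(v-w)\ge\tfrac12(|v|^2+|w|^2)|v-w|^2.
\label{mono}
\end{equation}

The first step reduces the noise to a Gaussian initial condition and a tiny force. Doob's inequality and Sobolev embedding bound the mean square of $\sup_{t\le Sb}\|B\|_{C^2}$ by a constant times $\Theta b^2l^{-10}$. Hence, with probability tending to one,
\begin{equation}
\sup_{t\le Sb}\|B\|_{C^2}\le e^{-0.49b^2}.
\label{B}
\end{equation}
Let $z$ solve (\ref{tdgl}) without the cubic term, starting from zero. The equation for $z-B$ has source $(\nabla^2+t)B$, so $\|z\|_\infty=O(b^2e^{-0.49b^2}e^{t_+^2/2})$, where $t_+=\max(t,0)$. By (\ref{mono}),
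\[
\partial_t|u-z|\le\nabla^2|u-z|+t|u-z|+|z|^3.
\]
Put $a(t)=\sqrt b\,e^{(t^2-b^2)/2}$. At $t=b/2$ the maximum principle gives
\[
\|u-z\|_\infty/a\le e^{-3b^2/2}+O(b^7e^{-0.72b^2}).
\]

Now use the variables $s=t/b$ and ${\bf y}={\bf x}/\sqrt b$, in which the torus is fixed. Let $\Psi_b(s)$ solve the heat equation from $\Psi_b(1/2)=z(b/2)/a(b/2)$. By (\ref{b}), its modes at $s=1/2$ are independent Gaussians with variances
\[
8\sqrt\pi\,e^{-k^2l^2/b}\int_{-2b}^{b/2}dt\,e^{-t^2-k^2(1-2t/b)}\to8\pi e^{-k^2}.
\]
The part $t<b/4$ of this expression is dominated by a multiple of $e^{-k^2/2}$, and the rest by a multiple of $e^{-b^2/16-k^2l^2/b}$. The convergence therefore holds in every norm $\sum_k(1+k^2)^m|\cdot|$. Take the $\gamma_k$ to be the normalised modes. Then $\Psi_b(s)$ converges in probability, with all derivatives, to the field with modes $\sqrt{8\pi}\gamma_ke^{-sk^2}$. At $s=1$ this is $\Psi$.

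The field $\Psi$ is smooth and its values have bounded density. Almost surely, therefore, its zeroes are non-degenerate, finite in number, and miss any given polygonal curve \cite{AW}. We may use the same $\gamma_k$ for every $b$. It then suffices to argue along subsequences on which (\ref{B}) and the convergence of $\Psi_b$ hold almost surely. From here on the argument is deterministic. Constants $K$ may depend on the sample, $L$ and $S$, but not on $b$ or $\epsilon$. We write $\Omega_\epsilon$ for the set of points at distance at least $\epsilon$ from the zeroes of $\Psi$.

Let $\rho$ solve $\dot\rho=t\rho-\rho^3$ with $\rho=a$ at $t=b/2$. Put $U=(u-B)/\rho$ and $\lambda=b\rho^2$. For $1/2\le s\le S$,
\begin{equation}
\partial_sU=\nabla^2U+\lambda(1-|U|^2)U+F,
\label{U}
\end{equation}
where $F=b\rho^{-1}[(\nabla_x^2+t)B+\rho^3|U|^2U-|u|^2u]$. Since $e^{-3b^2/8}\le\rho\le\sqrt{Sb}$, Eq.~(\ref{B}) gives $|F|\le\omega(1+|U|^2)$, with $\omega=e^{-b^2/10}$. Likewise $\|B/\rho\|_{C^1}$ and $\|U-\Psi_b\|_\infty(1/2)$ are at most $\omega$. The maximum principle then gives $|U|\le K$ and $|F|\le K\omega$.

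We need some properties of $\lambda$. With $X=e^{b^2(s^2-1)}$ and $\delta=\rho/a$, the equation for $\rho$ integrates to
\[
\delta^{-2}=1+2b^2\!\int_{1/2}^s\!X\,ds'\le1+2X,\qquad\lambda=b^2X\delta^2,
\]
and $\delta'=-\lambda\delta$. It follows that $1-\delta^2\le2\lambda/b^2$, that $\delta^2\ge1/3$ for $s\le1$, and that $\lambda\ge b^2/3$ for $s\ge1$. The lag $h=b^2s-\lambda$ satisfies $\lambda'=2\lambda h$ and $(h/\delta^2)'=b^2/\delta^2$, whence
\begin{equation}
0\le h=\lambda'/2\lambda\le S(2+b^2\delta^2).
\label{lag}
\end{equation}
Define $s_1$ and $s_3$ by $\delta(s_1)=b^{-1}$ and $\delta(s_3)=b^{-3/2}$. Then $1<s_1<s_3\le1+5b^{-2}\ln b$, and $b^2(s_3-s_1)\to\infty$.

The second step carries the field through saturation. Following an idea used in \cite{KYG,chen,KL}, we compare $U$ with the image of $\Psi_b$ under the flow without gradients,
\[
V=\Psi_b/q,\qquad q^2=\delta^2+(1-\delta^2)|\Psi_b|^2.
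\]
Here $1-|V|^2=\delta^2(1-|\Psi_b|^2)/q^2$ and $|\nabla V|\le K/q$. The field $V$ satisfies (\ref{U}) with $F$ replaced by $R=-D^2V(\nabla\Psi_b,\nabla\Psi_b)$, where $D$ differentiates with respect to $\Psi_b$. Direct differentiation gives
\[
|R|\le K(1-\delta^2)/q^2\le K\lambda/(b^2q^2).
\]
We always have $q\ge\delta$. For $1\le s\le s_3$, non-degeneracy also gives $q\ge d/K$, where $d$ is the distance to the zeroes of $\Psi_b(s)$. Hence $\|q^{-2}\|_2\le K/\delta$ for all $s\le s_3$.

By (\ref{mono}), $Y=U-V$ obeys $\partial_s|Y|\le\nabla^2|Y|+\lambda|Y|+|R|+|F|$, so that
\begin{equation}
\delta|Y|\le K\omega+\frac K{b^2}\int_{1/2}^sds'\,\lambda\delta\;e^{(s-s')\nabla^2}q^{-2}.
\label{duh}
\end{equation}
With $q\ge\delta$ this gives $\|Y\|_\infty\le K/(b\delta)^2$. On $\Omega_\epsilon$ we can do better. For $s'\le1$ we have $q^{-2}\le3$. For $1\le s'\le s\le s_3$, $q^{-2}$ is bounded on $\Omega_{\epsilon/2}$ and is at most $b^3$ elsewhere, while the heat kernel has spread for a time of only $O(b^{-2}\ln b)$. So $e^{(s-s')\nabla^2}q^{-2}$ is bounded on $\Omega_\epsilon$. Since $\int\lambda\delta\,ds\le1$,
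\begin{equation}
|Y|=O(b^{-1/2})\quad\hbox{on }\Omega_\epsilon,\quad s\le s_3.
\label{outer}
\end{equation}

To control the cores we keep the right-hand side of (\ref{mono}), and use $1-\frac12|U|^2-\frac12|V|^2\le1-|V|^2+|V||Y|$. With the bounds on $\|Y\|_\infty$ and $\|q^{-2}\|_2$, this gives
\begin{multline*}
\tfrac12\partial_s\|Y\|_2^2+\|\nabla Y\|_2^2\\
\le\frac{K\lambda}{b^2\delta^2}\|Y\|_2^2+K\Big(\frac{\lambda}{b^2\delta}+\omega\Big)\|Y\|_2.
\end{multline*}
Up to $s_1$, $\int\lambda(b\delta)^{-2}ds\le1/2$, so Gronwall's inequality yields $\|Y\|_2\le K/(b^2\delta)$. On $[s_1-b^{-2},s_1]$, where $\delta$ is of order $1/b$, the right-hand side is then at most $K$. Integrating over this interval, we find a time $s_2$ in it at which $\|\nabla Y\|_2^2+b^2\|Y\|_2^2\le K$.

Introduce the potential and total energy densities
\[
p=\tfrac14\lambda(1-|U|^2)^2,\qquad{\cal E}=\tfrac12|\nabla U|^2+p.
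\]
We have shown that, at $s=s_2$,
\begin{equation}
{\cal E}\le\frac K{b^{-2}+d^2}+{\cal E}_1,\qquad\|{\cal E}_1\|_1\le K.
\label{init}
\end{equation}
From $s_2$ onwards, (\ref{lag}) gives $0\le\lambda'/\lambda\le K$.

The third step shows that energy cannot escape from the cores. The device, a weight quadratic at each vortex, comes from the theory of slow vortex motion \cite{slow}. Let $G=\partial_sU-F$. Eq.~(\ref{U}) gives
\begin{align*}
\partial_s{\cal E}&=\nabla\cdot(\partial_sU\cdot\nabla U)-G\cdot\partial_sU+p\lambda'/\lambda,\\
G\cdot\partial_iU&=\partial_j(\partial_iU\cdot\partial_jU-{\cal E}\delta_{ij}).
\end{align*}
For any smooth weight $\eta({\bf y})\ge0$, therefore,
\begin{multline}
\partial_s\!\int\!\eta{\cal E}+\tfrac12\!\int\!\eta|G|^2\le\int\!\big(\partial_i\partial_j\eta-\tfrac12\delta_{ij}\nabla^2\eta\big)\partial_iU\cdot\partial_jU\\
+\int\!(K\eta-\nabla^2\eta)\,p+K\omega\!\int\!\big(\omega\eta+|\nabla\eta||\nabla U|\big).
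\label{virial}
\end{multline}
Choose $\eta$ equal to the squared distance near each zero of $\Psi_b(s_2)$, and positive elsewhere. Near a zero the first integrand on the right vanishes, and $-p\nabla^2\eta\le0$. Elsewhere $\eta$ is bounded below, and everywhere $|\nabla\eta|^2\le K\eta$. The right-hand side is thus at most $K\int\eta{\cal E}+K\omega^2$. By (\ref{init}) and Gronwall's inequality,
\begin{equation}
\sup_{s_2\le s\le S}\int\eta{\cal E}+\int_{s_2}^Sds\int\eta|G|^2\le K.
\label{bound}
\end{equation}
With $\eta=1$ the same argument gives (\ref{bound}) with $K\ln b$ on the right.

The fourth step excludes new zeroes. We claim that $|U|\to1$ uniformly on $\Omega_\epsilon\times[s_3,S]$. If not, choose a sequence of points where this fails. About each, magnify lengths by $\sqrt\lambda$ and times by $\lambda$. The parabolic estimates for (\ref{U}) give a subsequence converging locally, with first spatial derivatives, to a bounded solution of
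\[
\partial_\tau W=\nabla^2W+(1-|W|^2)W,\qquad\tau\le0,
\]
on the whole plane, with $|W(0,0)|\ne1$. The quantities in (\ref{bound}) are scale invariant. So $W$ has energy at most $K$ at every $\tau$, and $\iint|\partial_\tau W|^2<\infty$. We show that such a $W$ is a constant of unit modulus, which is a contradiction.

Any limit of translates of $W$ with $\tau\to-\infty$ is static and has finite energy. Contract the stress identity above with $y_i$, and integrate over large discs. This shows that the limit has zero potential energy. It is then harmonic and of unit modulus, hence constant. Thus $1-|W|$ and $\nabla W$ tend to zero uniformly as $\tau\to-\infty$.

For $\tau\le\tau_0$, with $\tau_0$ large and negative, write $W=(1-\mu)e^{i\alpha}$ and ${\bf v}=\nabla\alpha$. Then
\begin{align*}
(\partial_\tau-\nabla^2+2)\mu&=(1-\mu)|{\bf v}|^2+3\mu^2-\mu^3,\\
(\partial_\tau-\nabla^2){\bf v}&=-2\nabla[{\bf v}\cdot\nabla\mu/(1-\mu)].
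\end{align*}
Let $M=\sup_{\tau\le\tau_0}\|{\bf v}\|_\infty$. The energy bounds $\|{\bf v}\|_2$ and $\|\mu\|_2$, so $\|{\bf v}\|_4\le KM^{1/2}$. Integrate the first equation from $-\infty$ and absorb the small terms in $\mu$. This bounds $\mu$ and $\nabla\mu$ by $KM^2$ in $L^\infty$, and by $KM$ in $L^2$. Hence ${\bf v}\cdot\nabla\mu$ is at most $KM^3$ in $L^\infty$, and $KM^{3/2}$ in $L^{4/3}$.

Now integrate the second equation from $-\infty$. The initial term vanishes because $\|{\bf v}\|_2$ is bounded. The norm of $\nabla e^{\tau\nabla^2}$ from $L^m$ to $L^\infty$ is $O(\tau^{-1/2-1/m})$. We use $m=\infty$ for delays below one and $m=4/3$ for longer ones, and find $M\le K(M^3+M^{3/2})$. As $M\to0$ when $\tau_0\to-\infty$, this forces $M=0$, and then $\mu=0$, for some $\tau_0$. By uniqueness $W$ remains constant, and the claim follows.

Together with (\ref{outer}), the claim shows that $u/\rho=U+B/\rho$ never vanishes on $\Omega_\epsilon\times[1,S]$. Its winding numbers are therefore those at $s=1$, which by (\ref{outer}) are those of $\Psi$. This proves (i). Since $\rho^2/t=1-h/(b^2s)\to1$ by (\ref{lag}), it also proves (ii).

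The fifth step excludes vortex-antivortex pairs hidden inside the discs. Let $n_0$ be the number of zeroes of $\Psi$ on the torus, and $P(s)=\int p$. We first show that
\begin{equation}
\limsup_{b\to\infty}\int_{s_2}^SP\,ds\le\frac\pi2n_0(S-1).
\label{P}
\end{equation}

Away from the zeroes write $U=|U|e^{i\alpha}$. There $|U|\to1$ uniformly on $[s_2,S]$, and (\ref{bound}) bounds $\nabla\alpha$ and $\partial_s\alpha$ in $L^2$. Along a subsequence, $\alpha$ (modulo $2\pi$) converges locally in $L^2$ to some $\alpha_*$. The two components of the equation for $U$ are
\begin{gather*}
\nabla\cdot(|U|^2\nabla\alpha)={\rm Im}(U^*G),\\
\nabla^2|U|-|U||\nabla\alpha|^2+\lambda(1-|U|^2)|U|=U\cdot G/|U|.
\end{gather*}
The first shows that $\alpha_*$ solves the heat equation. Testing it against a cutoff times $\alpha-\alpha_*$ shows that $\nabla\alpha\to\nabla\alpha_*$ strongly in $L^2$. Testing the second against a cutoff times $1-|U|$ shows that $|\nabla|U||^2$ and $p$ tend to zero in $L^1$. These limits are local in space and integrated over time.

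In polar coordinates about a zero, $\alpha_*=\pm\vartheta+\beta_0(r,s)+\beta$, where $\beta$ has zero angular mean. By (\ref{bound}), $\int|\beta|^2\le\int|\partial_\vartheta\beta|^2\le K$ at almost every time. A test function with zero angular mean is $O(r)$. Cutting it off at a small radius $r_0$ therefore changes the weak heat equation by at most a multiple of the $L^2$ norm of $\beta$ on $r<2r_0$, which tends to zero. So $\beta$ solves the heat equation across $r=0$. The local energy inequality then gives $\int_1^Sds\int|\nabla\beta|^2<\infty$ near $r=0$.

Return to (\ref{virial}) with a new weight. About each zero of $\Psi_b(s_2)$ let $\eta(0)=0$ and $\eta'(r)=2r\chi(r/\epsilon)$, where $\chi$ decreases smoothly from $1$ on $[0,1]$ to $0$ on $[2,\infty)$. Elsewhere $\eta$ is constant. Thus $\eta\le K\epsilon^2$, and (\ref{init}) gives $\int\eta{\cal E}\le K\epsilon^2|\ln\epsilon|$ at $s_2$. The first integrand on the right of (\ref{virial}) is now
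\[
w\,\big(r^{-2}|\partial_\vartheta U|^2-|\partial_rU|^2\big),\qquad w=-(r/\epsilon)\chi'(r/\epsilon)\ge0,
\]
and $\int wr^{-2}d^2y=2\pi$ for each zero. Also $\nabla^2\eta=4$ for $r<\epsilon$. Integrate in time, drop the terms of favourable sign, and let $b\to\infty$:
\begin{multline*}
(4-K\epsilon^2)\limsup\int P\,ds\le2\pi n_0(S-1)\\
+K\epsilon^2|\ln\epsilon|+\sum_{\rm zeroes}\iint w|\nabla\beta|^2.
\end{multline*}
Letting $\epsilon\to0$ proves (\ref{P}).

For the converse bound we quote two facts about solutions of $\nabla^2W+(1-|W|^2)W=0$ on the plane with finite $\int(1-|W|^2)^2$. This integral equals $2\pi m^2$, where $m$ is the winding number at infinity \cite{BMR}. If $|m|=1$, then $W$ is, up to symmetries, the standard radial vortex, whose only zero is non-degenerate \cite{mironescu}.

Outside a set of times of measure $O(b^{-1}\ln b)$ we have $\|G\|_2^2\le b$. Take a sequence of such times at which $P$ stays bounded, and magnify lengths by $\sqrt\lambda$ about a zero of $u$. A subsequence converges locally in $C^1$ to a static solution that vanishes at the origin. It has $m\neq0$, and so contributes at least $\pi/2$ to $P$. By (i) every disc contains a zero, whence $P\ge\pi n_0/2-o(1)$.

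Suppose that one disc contains two zeroes. Either they separate under magnification, and contribute $\pi/2$ each, or they belong to one limit. By $C^1$ convergence that limit is not the standard vortex, so $|m|\ge2$. In both cases $P\ge\pi(n_0+1)/2-o(1)$. By (\ref{P}) the measure of such times tends to zero. This proves (iii), and completes the proof.

The result says more than that the Gaussian approximation is good. For fixed $1/2\le s<1$ the second step shows that $u/a$ follows the heat flow, with squared correlation length $4t$. At $t=b$ the coarsening of the vortices {\it stops}. A Gaussian closure that replaces $|u|^2$ by its mean only multiplies all modes by a common factor, so its zeroes go on coarsening. At $t=Sb$ it would undercount the vortices by a factor $S$.

We turn to the efficiencies. By (i), the net charge inside any polygon, fixed in units of $\bar\xi$, equals that of $\Psi$ throughout $[b,Sb]$, with probability tending to one. By (iii), so does the total number of defects at a randomly chosen time. Their whole joint distribution therefore converges, as does that of any statistic formed from a fixed number of quenches. Below, $N$ and $\Delta N$ refer to this limiting distribution. We do not claim that the limit commutes with infinite ensemble averages of unbounded quantities.

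What remains is a Gaussian calculation of a familiar kind \cite{rice}, which we give in a form valid at free edges. Let $\psi_1,\psi_2$ be the values of $\Psi$, normalised to unit variance, at arc lengths $\ell_1,\ell_2$ on the loop. Let $g=\langle\psi_1\psi_2^*\rangle$, and let subscripts on $g$ denote derivatives. Gaussian regression gives
\[
\psi_1'=g_1(\psi_2-g\psi_1)/(1-g^2)+\chi_1,
\]
and similarly for $\psi_2'$. The $\chi_i$ are independent of $\psi_1$ and $\psi_2$, with $\langle\chi_1\chi_2^*\rangle=g_{12}+gg_1g_2/(1-g^2)$. With $\Lambda=-\ln(1-g^2)$, the standard two-point averages are $\langle1/\psi_1\psi_2^*\rangle=\Lambda/g$ and $\langle\sin^2(\alpha_1-\alpha_2)\rangle=(1-g^2)\Lambda/2g^2$. For the phase gradients $\alpha_i'={\rm Im}(\psi_i'/\psi_i)$ these combine to give $\langle\alpha_1'\alpha_2'\rangle=\frac12\Lambda\,\partial_1\partial_2\ln g$. Hence
\begin{equation}
(\Delta N)^2=\frac1{8\pi^2}\oint\!\!\oint d\ell_1d\ell_2\,\Lambda\,\partial_1\partial_2\ln g.
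\label{var}
\end{equation}

In the interior of a large film ($L\to\infty$), Eq.~(\ref{Psi}) gives $g=e^{-r^2/2\bar\xi^2}$, the form adopted in \cite{RS}. The density of zeroes is then $1/2\pi\bar\xi^2$ \cite{halperin}. For a square loop, perpendicular sides do not contribute to (\ref{var}), and opposite sides contribute exponentially little. Expanding $\Lambda=\sum_mg^{2m}/m$ on each side, we find, up to exponentially small terms,
\begin{equation}
(\Delta N)^2=\frac{\zeta(3/2)}{8\pi^{3/2}}\frac C{\bar\xi}-\frac1{12}.
\label{square}
\end{equation}
The constant is a corner term, of the type discussed in \cite{corner}.

The experiment of \cite{maniv} measures the flux through the {\it whole} film, so the loop is the edge itself. For free edges $g$ factorises in the two coordinates, and perpendicular sides again drop out. Along an edge, at distances $x_1,x_2$ from a corner in units of $\bar\xi$, images multiply $g$ by
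\[
(1+e^{-2x_1x_2})\big[(1+e^{-2x_1^2})(1+e^{-2x_2^2})\big]^{-1/2}.
\]
This changes (\ref{var}) only by $O(1)$, so the coefficient of $C$ is unaltered. From (\ref{ZK}), (\ref{b}) and (\ref{square}),
\begin{equation}
f=\frac1{\sqrt{8\pi b}},\qquad\tilde f=\frac{\sqrt{\zeta(3/2)}}{4\pi^{3/4}b^{1/4}}\approx\frac{0.171}{b^{1/4}}.
\label{eff}
\end{equation}

The estimate $b^{-1/4}/6$ of \cite{RS} is thus, in this form, asymptotically exact for the non-linear theory, with $b$ fixed by (\ref{b}). For $\Theta=10^{-3}$ we have $b\approx3.4$, $f\approx0.11$ and $\tilde f\approx0.13$. These numbers are only indicative, since we have not bounded the corrections at finite $b$. The value $\tilde f\approx1/16$ inferred in \cite{RS} from \cite{maniv} would need $b\approx56$, or $\ln(1/\Theta)\approx3\times10^3$. In the limit studied here, neither saturation nor the evolution up to $Sb$ supplies the missing factor of two. Vortex motion at later times, expected to be of order $b\ln b$ \cite{slow}, and electromagnetic effects lie outside our analysis.

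Finally, we consider the liquid crystal experiment \cite{digal}. As in \cite{RS}, we must assume that the interface transition proceeds by the growth of unstable modes, as described by (\ref{tdgl}). For a square window $N=(C/4)^2/2\pi\bar\xi^2$. Eliminating $\bar\xi$ from (\ref{square}) gives our second result,
\begin{equation}
(\Delta N)^2=\frac{\zeta(3/2)}{\sqrt2\,\pi}\sqrt N-\frac1{12}+O\big(\sqrt N\,e^{-2\pi N}\big).
\label{NDN}
\end{equation}
This contains neither the quench rate, the noise strength nor the time of observation.

For large $N$ it reads $\Delta N=cN^\nu$, with $\nu=1/4$ and $c=0.7668$. At $N=10$ the corner term lowers $\Delta N/N^{1/4}$ to $0.75$ and raises the local exponent to $0.26$. The measured values are $c=0.76\pm0.21$ and $\nu=0.26\pm0.11$. They agree with (\ref{NDN}), though they are too coarse to test the corner term. By (i)--(iii), the relation holds for fully formed vortices, long after the field has ceased to be Gaussian.

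\end{document}
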